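\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\tW}{\widetilde W}
\newcommand{\tS}{\widetilde S}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dm}{\diamond}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

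\title[Conjugacy classes of stabilizers]{A trace formula for the stabilizers of irreducible components of affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $J_b(F)$ permutes the top-dimensional irreducible components of an affine Deligne--Lusztig variety $X_\mu(b)$. He, Zhou and Zhu proved that the stabilizers are very special parahoric subgroups and posed the problem of determining them up to conjugacy in $J_b(F)$. We solve this problem for quasi-split groups and all $\mu$ and $b$. The possible conjugacy classes form a torsor under a finite abelian group. We show that the Fourier coefficients of the number of orbits in each class are traces of explicit elements of the dual group on the weight space in the Chen--Zhu conjecture. The proof uses a truncated trace on the affine Hecke algebra and an existence result which is checked type by type.
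\end{abstract}
\maketitle

\section{Introduction}

Affine Deligne--Lusztig varieties are group-theoretic models for the special fibers of Rapoport--Zink spaces. They are indexed by a dominant coweight $\mu$ of a reductive group $G$ over a local field $F$ and by an element $b\in G(\breve F)$. The $\sigma$-centralizer $J_b(F)$ acts on the variety $X_\mu(b)$, and hence on the set $\Sigma(\mu,b)$ of its top-dimensional irreducible components. To describe this $J_b(F)$-set one has to count the orbits and identify the stabilizers. For the basic locus of a Shimura variety, the stabilizers are the level subgroups at $p$ of the class sets which index the components \cite[Theorem B]{HZZ}.

Chen and Zhu conjectured that the number of orbits is the dimension of a weight space $V_\mu(\lambda_b)$ in a representation of the dual group. Special cases were proved in \cite{XZ} and \cite{HV}, and the general case in \cite{Nie} and \cite{ZZ}. For unramified $b$ it was shown in \cite{XZ} that the stabilizers are hyperspecial, and the construction there locates each one in terms of a Mirkovi\'c--Vilonen cycle. For unramified $G$, the parametrization in \cite{Nie} comes with a procedure for computing the stabilizer of a given component. In \cite{HZZ} it was proved for quasi-split $G$ that all stabilizers are very special parahoric subgroups. More recently, strata with parahoric stabilizers were studied in \cite{Sh}, and orbits at Iwahori level were counted in \cite{Sa} under a depth hypothesis.

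These results do not give the isomorphism class of $\Sigma(\mu,b)$ in closed form, because very special parahoric subgroups need not be conjugate. There are $n$ classes in $SL_n(F)$. In a ramified odd unitary group there are two classes, which stay distinct in the adjoint group. The problem of determining the stabilizers up to $J_b(F)$-conjugacy is posed in the introduction of \cite{HZZ}, after Theorem A.

Our main result answers it. The set $\cT_b$ of conjugacy classes of very special parahoric subgroups of $J_b(F)$ is a torsor under a finite abelian group $\cA_b$. To each character $\ep$ of $\cA_b$ we attach an eigenfunction $\varphi_\ep:\cT_b\to\C^\times$ and an element $g_\ep$ of the dual group, both independent of $\mu$. If $n_{\mathbf t}$ is the number of orbits with stabilizers in the class $\mathbf t$, then
\[
\sum_{\mathbf t\in\cT_b}n_{\mathbf t}\,\varphi_\ep(\mathbf t)=\tr\bigl(g_\ep\mid V_\mu(\lambda_b)\bigr).
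\]
The trivial character gives back the Chen--Zhu formula. When $G$ is residually split, the characters of $\cA_b$ act on $V_\mu(\lambda_b)$ through the Weyl group, and the $n_{\mathbf t}$ are the dimensions of the eigenspaces. We determine the $J_b(F)$-set up to isomorphism. We do not match its orbits with individual Mirkovi\'c--Vilonen cycles.

The proof evaluates a twisted trace of the affine Hecke algebra on a spherical element in two ways. Deligne--Lusztig reduction expresses the leading term as a weighted count of components, as in \cite{He}, \cite{HZZ} and \cite{HNY}. The Satake isomorphism expresses it by weight multiplicities. The trace is an algebraic version of Clozel's compact trace \cite{Cl}, which Kret \cite{Kr} used to count points on basic strata. Its compatibility with Levi subalgebras follows ideas of \cite{HN2} and \cite{CH}. The new ingredient is a family of modules whose truncated traces separate the classes in $\cT_b$.

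\section{Preliminaries}

\subsection{}
Let $F$ be a non-archimedean local field, $\breve F$ the completion of its maximal unramified extension, and $\sigma$ the Frobenius. Let $G$ be a quasi-split connected reductive group over $F$. If $F$ has characteristic $p>0$, we make the usual assumptions that $G$ is tamely ramified and $p\nmid|\pi_1(G_{\ad})|$. Fix a $\sigma$-stable alcove $\ba$ and a $\sigma$-fixed special vertex of $\ba$, taken as the origin. Let $\breve I\subset\breve K$ be the corresponding parahoric subgroups of $G(\breve F)$.

The Iwahori--Weyl group is $\tW=X\rtimes W$, where $X$ is the group of inertia coinvariants of the cocharacter lattice. The affine Weyl group is $Q\rtimes W$, where $Q$ is spanned by a reduced root system $R\subset X$. For unramified $G$ this is the root system of the dual group. Fix an inner product on $X_\R$ invariant under $W$ and $\sigma$, and regard coroots as vectors. Then $t^\lambda$ is translation by $\lambda$, the walls are the hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle=k$ with $k\in\Z$, and $\ba$ lies in the dominant chamber.

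We identify the set $\Delta$ of simple roots with the finite simple reflections. Let $\rho$ be half the sum of the positive coroots, $\le$ the dominance order on $X_\R$, and $\lambda^\dm\in X_\R$ the $\sigma$-average of $\lambda$. We identify $\Omega=X/Q$ with the group of elements of length zero.

For $L\subset\Delta$ we have the analogous objects $R_L$, $Q_L$, $\rho_L$, $W_L$, $\tW_L=X\rtimes W_L$ and $\Omega_L=X/Q_L$, and the set $\tS_L$ of simple affine reflections of $\tW_L$. The minimal representatives of $W/W_L$ and $W_L\backslash W$ form the sets $W^L$ and ${}^LW$. Let $P_L\subset\R L$ be the weight lattice of $R_L$, and put $\Omega_L^\ad=P_L/Q_L$. A bar denotes the natural maps $X\to P_L$ and $\Omega_L\to\Omega_L^\ad$. Let $\cG_L$ be the simply connected complex group with root system $R_L$.

For dominant $\mu\in X$ let $V_\mu$ be the irreducible $\cG_\Delta$-module of highest weight $\mu$. We grade it by $\mu+Q\subset X$, so that $\Hom(X,\C^\times)$ acts on it, and put $m_\mu(\lambda)=\dim V_\mu(\lambda)$.

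\subsection{}\label{known}
For $b\in G(\breve F)$ set
\[
X_\mu(b)=\{g\in G(\breve F)/\breve K: g^{-1}b\sigma(g)\in\breve Kt^\mu\breve K\}.
\]
Define $X_w(b)\subset G(\breve F)/\breve I$ for $w\in\tW$ in the same way.

\emph{From now on $b$ is fixed, $\nu$ is its dominant Newton point, and $L$ is the set of simple roots orthogonal to $\nu$.} By \cite{Ko} we may assume that $b$ is a lift of some $\tau\in\Omega_L$, which is unique up to $\sigma$-conjugacy in $\Omega_L$. We only consider $\mu$ with the same image as $\tau$ in the coinvariants $\Omega_\sigma$, since $X_\mu(b)$ is empty otherwise.

Let $\lambda_b$ be the largest element of $(\mu+Q)^\dm$ which is $\le\nu$. If $\lambda\in X$ lifts $\tau$, then $\lambda_b-\nu$ is the largest element $\le0$ of $(\bar\lambda+Q_L)^\dm$. In particular $\lambda_b-\nu$ lies in $\R L$ and depends only on $\bar\tau$. Put
\[
V_\mu(\lambda_b)=\bigoplus_{\lambda^\dm=\lambda_b}V_\mu(\lambda).
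\]
We shall use the following results of \cite{Nie}, \cite{ZZ} and \cite[Theorem A]{HZZ}.

\begin{thm*}
The number of $J_b(F)$-orbits on $\Sigma(\mu,b)$ is $\dim V_\mu(\lambda_b)$. All stabilizers are very special parahoric subgroups of $J_b(F)$.
\end{thm*}

\subsection{}\label{types}
The standard parahoric subgroups of $J_b(F)$ correspond to the subsets $K\subset\tS_L$ which are stable under $\mathrm{Ad}(\tau)\sigma$ and generate a finite group $W_K$. Such a subgroup is very special exactly when the longest element $w_K$ has maximal length \cite[\S2.2]{HZZ}. We then call $(\tau,K)$ a \emph{very special pair}.

Consider all very special pairs $(\tau',K)$ with $\tau'$ $\sigma$-conjugate to $\tau$ in $\Omega_L$. The group $\Omega_L$ acts on them by
\[
\omega\cdot(\tau',K)=(\omega\tau'\sigma(\omega)^{-1},\,\omega K\omega^{-1}).
\]
The set of orbits is the set $\cT_b$ of conjugacy classes of very special parahoric subgroups of $J_b(F)$.

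Let $\mathcal P$ be the set of pairs defined in the same way from $\bar\tau$ and $\Omega_L^\ad$. The group $\Omega_L^\ad$ is transitive on $\mathcal P$. This is the statement that very special parahoric subgroups are conjugate in an inner form of an unramified adjoint group, which can be read from the tables in \cite{Ti} (see also \cite[\S1.1]{HZZ}). Let $\Omega_*\subset(\Omega_L^\ad)^\sigma$ be the common stabilizer of the elements of $\mathcal P$. Then $\cT_b$ is a torsor under
\[
\cA_b=(\Omega_L^\ad)^\sigma\big/\,\Omega_*\cdot\overline{\Omega_L^\sigma}.
\]

\subsection{}\label{hecke}
Let $v$ be an indeterminate, $q=v^2$ and $\kk=\C(v)$. We write $O(v^{-1})$ for an element of $\kk$ which vanishes at $v=\infty$. Let $\cH$ be the Hecke algebra of $\tW$ over $\kk$, with basis $T_w$ and $(T_\bs-q)(T_\bs+1)=0$. Put $H_w=v^{-\ell(w)}T_w$. The Bernstein elements $\theta_\lambda$ satisfy $\theta_\lambda=H_{t^\lambda}$ for dominant $\lambda$ \cite{Lu}.

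For $M\subset\Delta$, the $\theta_\lambda$ and the $H_w$ with $w\in W_M$ generate a subalgebra $\cH_M$. It is the Hecke algebra of $\tW_M$, and its own standard bases are denoted by $T^M_w$ and $H^M_w$. It is graded by $\Omega_M$, with $\theta_\lambda$ in degree $\lambda$.

For finite $W_K$ let $e_K$ be the idempotent on which every $T_\bs$ with $\bs\in K$ acts by $q$, and put $e=e_\Delta$. The elements $\chi_\mu=\sum m_\mu(\lambda)\theta_\lambda$ are central. Macdonald's formula (see \cite{NR}) gives
\begin{equation}\label{mac}
h_\mu:=\frac{\sum_{w\in Wt^\mu W}T_w}{\sum_{w\in W}q^{\ell(w)}}
= v^{\langle\mu,2\rho\rangle}\Bigl(\chi_\mu+\sum_{\mu'}c_{\mu'}\chi_{\mu'}\Bigr)e,\qquad c_{\mu'}\in q^{-1}\Z[q^{-1}],
\end{equation}
where $\mu'$ runs over the dominant elements of $\mu+Q$ below $\mu$.

A \emph{$\sigma$-trace} is a linear form $\Phi$ on $\cH$ with $\Phi(hh')=\Phi(h'\sigma(h))$.

\subsection{}\label{DL}
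An element $x\in\tW$ is \emph{straight} if $\ell((x\sigma)^n)=n\ell(x)$ for all $n\ge1$. Its length is then $\langle\nu',2\rho\rangle$, where $\nu'$ is its dominant Newton point. We call $(u,x,K)$ \emph{standard} if:
\begin{itemize}
\item $K\subset\tS_\Delta$, the group $W_K$ is finite, and $u\in W_K$;
\item $x$ is straight, minimal in $W_Kx$, and $x\sigma(K)x^{-1}=K$;
\item $K$ is the smallest $\mathrm{Ad}(x)\sigma$-stable set containing the support of $u$.
\end{itemize}
The next statement is Deligne--Lusztig reduction. It combines \cite{GH}, \cite[\S2]{HN1} and \cite[\S4]{He}; see \cite[\S3]{HZZ} for the action on components.

\begin{prop}
To $w\in\tW$ one can attach a finite set of reduction paths $\pp$. Each path has integers $a,a'\ge0$ and a standard triple $(u,x,K)$, with $x$ and $w$ having the same image in $\Omega$. The following hold.
\begin{itemize}
\item[(i)] For every $\sigma$-trace, $\Phi(T_w)=\sum_\pp(q-1)^aq^{a'}\Phi(T_{ux})$.
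\item[(ii)] The variety $X_w(b)$ is a disjoint union of locally closed $J_b(F)$-stable subsets $X_\pp$, and $X_\pp\ne\emptyset$ if and only if $\dot x$ is $\sigma$-conjugate to $b$. In that case $X_\pp$ has pure dimension $a+a'+\ell(u)$. Its components form one orbit, with stabilizer $J_{\dot x}(F)\cap\breve P_K$, where $\breve P_K\supset\breve I$ is the parahoric subgroup of type $K$.
\end{itemize}
\end{prop}

\subsection{}\label{levi}
The last preliminary moves a standard triple into a Levi subalgebra. It is a form of a result of \cite{HN2}, and we include a proof by alcove walks (cf.\ \cite{Go}).

Let $(u,x,K)$ be standard. Let $\nu'$ be the dominant Newton point of $x$, and $L'$ the set of simple roots orthogonal to $\nu'$. Choose $r\in W^{L'}$ such that $(x\sigma)^N$ translates by $Nr\nu'$ for divisible $N$. Put
\[
x'=r^{-1}x\sigma(r),\qquad u'=r^{-1}ur,\qquad K'=r^{-1}Kr.
\]

\begin{lem}
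We have $x'\in\Omega_{L'}$ and $K'\subset\tS_{L'}$, and there is a unit $D\in\cH$ with
\[
D\,H_{ux}\,\sigma(D)^{-1}=H^{L'}_{u'}H^{L'}_{x'}.
\]
Conjugation by $\dot r^{-1}$ takes $J_{\dot x}(F)\cap\breve P_K$ to the parahoric subgroup of $J_{\dot x'}(F)$ of type $K'$.
\end{lem}

\begin{proof}
The translation $(x\sigma)^N$ commutes with $x\sigma$ and, for divisible $N$, with $K$. Hence $x'$ and the elements of $K'$ lie in $\tW_{L'}$.

Orient the walls of $\tW_{L'}$ away from $\ba$, and all other walls in the direction of $\nu'$. The orientation of the latter is invariant under $\tW_{L'}$ and $\sigma$. For $x_1,x_2\in\tW$ put $E(x_1,x_2)=H_{t^\lambda x_1}^{-1}H_{t^\lambda x_2}$, where $\lambda\in X$ maps to a large multiple of $\nu'$. This is the product, along any gallery from $x_1\ba$ to $x_2\ba$, of $H_\bs$ for each positive crossing and $H_\bs^{-1}$ for each negative one, followed by an element of length zero.

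We have $E(1,w)=H_w^{L'}$ for $w\in\t W_{L'}$. Indeed, both sides agree on $W_{L'}$ and on $L'$-dominant translations, and both are multiplicative on products that are length additive in $\tW_{L'}$. These properties determine them.

Let $C$ be the alcove of $\tW_{L'}$ containing $\ba$. Since $r\in W^{L'}$, we have $r^{-1}\ba\subset C$. Each $\bs'=r^{-1}\bs r\in K'$ is the reflection in a wall of $r^{-1}\ba$ which belongs to $\tW_{L'}$. This is therefore a wall of $C$. Thus $K'\subset\tS_{L'}$ and $E(r^{-1},r^{-1}\bs)=H_\bs$.

Since $x$ is straight, a minimal gallery from $r^{-1}\ba$ to $r^{-1}x\ba=x'\sigma(r^{-1}\ba)$ extends to a minimal gallery from $r^{-1}\ba$ to its translate by $N\nu'$. So it crosses no wall of $\tW_{L'}$, and crosses the other walls positively. Hence $x'C=C$, that is $x'\in\Omega_{L'}$, and $E(r^{-1},r^{-1}x)=H_x$.

Set $D=E(1,r^{-1})$. A minimal gallery from $\ba$ to $r^{-1}\ba$ stays in $C$. Therefore $E(w,wr^{-1})=D$ and $E(w,w\sigma(r)^{-1})=\sigma(D)$ for all $w\in\tW_{L'}$. Concatenating galleries gives
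\[
H^{L'}_{\bs'}=DH_\bs D^{-1},\qquad H^{L'}_{x'}=DH_x\sigma(D)^{-1},
\]
and the formula follows. Finally, $J_{\dot x'}(F)$ lies in the Levi subgroup of type $L'$, and this Levi subgroup meets $\dot r^{-1}\breve P_K\dot r$ in its parahoric subgroup of type $K'$.
\end{proof}

\section{The main results}

We first construct the elements $g_\ep$ and the functions $\varphi_\ep$. The main theorem is stated in Section \ref{mainsec}, and we then discuss its consequences.

\subsection{}\label{triple}
Let $\mathsf T=\Hom(P_L,\C^\times)$ be the maximal torus of $\cG_L$. Let $\zeta$ be a character of $\Omega_L^\ad$, that is, an element of the center of $\cG_L$. Given $\Pi\subset L$, $\gamma\in W_L$ and $s\in\mathsf T$, put
\[
\tilde s(\lambda)=s(\lambda)\,v^{\langle\lambda,2\rho_\Pi\rangle}\quad(\lambda\in P_L),\qquad
\ff=\{y\in\R L:\gamma\sigma(y)=y\}.
\]

\begin{defn}
We call $(\Pi,\gamma,s)$ a \emph{$\zeta$-triple} if:
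\begin{itemize}
\item[(a)] $\gamma\sigma(\Pi)=\Pi$, $\ s(\alpha)=1$ for $\alpha\in\Pi$, and $\zeta\cdot\gamma\sigma(s)=s$;
\item[(b)] $\tilde s(\alpha)\notin\{1,q,q^{-1}\}$ for $\alpha\in R_L\setminus R_\Pi$;
\item[(c)] $\sigma$ fixes $\ff$ pointwise, and $\lambda_b-\nu\in\ff\cap\R\Pi$.
\end{itemize}
\end{defn}

Note that $\rho_\Pi\in\ff$. Also $\tilde s(\alpha)\ne1$ for all $\alpha\in R_L$, so $\tilde s$ has trivial stabilizer in $W_L$, because $\cG_L$ is simply connected \cite{St}.

Let $R'$ be the set of roots in $R_L$ orthogonal to $\ff$. Let $W'$ be its Weyl group and $\cG'\supset\mathsf T$ the corresponding Levi subgroup of $\cG_L$.

\begin{lem}
The space $\ff$ consists of the $\sigma$-fixed vectors of $\R L$ orthogonal to $R'$. There is a $\sigma$-invariant $c\in W'$ with no non-zero fixed vector in $\R R'$, and $s$ is conjugate in $\cG'$ to a lift $g$ of $c$. If $\sigma$ acts trivially on $R_L$, one can take $c=\gamma$.
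\end{lem}

\begin{proof}
By (c), $\gamma$ fixes $\ff$ pointwise. So $\gamma\in W'$, and the first assertion follows.

The derived group $\cG''$ of $\cG'$ is simply connected. Let $\mathsf T''$ be its maximal torus, and write $s=s''y$ with $s''\in\mathsf T''$ and $y$ central in $\cG'$. Then $\zeta''\gamma\sigma(s'')=s''$, where $\zeta''=\zeta\sigma(y)y^{-1}$ is central in $\cG''$. In the coordinates given by the fundamental characters, $\zeta''\sigma$ acts linearly on the affine space $\mathsf T''/W'$. Its fixed locus is therefore a linear subspace.

This subspace contains the class of $s''$ as an isolated point. Indeed, $s''$ is regular, since $s(\alpha)=\tilde s(\alpha)\ne1$ for $\alpha\in R'$, and $\gamma\sigma$ has only finitely many fixed points on $\mathsf T''$. So the fixed locus is a single point.

It follows that $\zeta''$ is non-trivial on the sum of each $\sigma$-orbit of fundamental weights of $R'$. If an orbit of simple roots of $R'$ contained two adjacent roots, these would be the middle roots of a component of type $A_{2k}$, and the corresponding sum would lie in the root lattice. Hence each orbit consists of orthogonal roots, and $W'$ has a $\sigma$-invariant Coxeter element $c$. If $\sigma$ is trivial we take $c=\gamma$ instead.

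All lifts $\dot c\in\cG''$ of $c$ are semisimple and conjugate under $\mathsf T''$. Their class is thus fixed by $\zeta''\sigma$, so it is the class of $s''$. Take $g=\dot c\,y$.
\end{proof}

The element $c$ commutes with $\sigma$ and fixes $\lambda_b$. Hence $g$ preserves $V_\mu(\lambda_b)$.

\subsection{}\label{key}
The following existence result is proved in Section \ref{keyproof}.

\begin{prop}
\begin{itemize}
\item[(i)] Every character of $(\Omega_L^\ad)^\sigma/\Omega_*$ extends to a character $\zeta$ of $\Omega_L^\ad$ which admits a $\zeta$-triple.
\item[(ii)] There is a dominant $\mu_0\in P_L$, whose class $\tau_0\in\Omega_L^\ad$ is $\sigma$-conjugate to $\bar\tau$, such that the $\cG_L$-module $V_{\mu_0}$ satisfies $\dim V_{\mu_0}(\lambda_b-\nu)=1$.
\end{itemize}
\end{prop}

\subsection{}\label{base}
We use $\mu_0$ to fix a base point of $\mathcal P$. Let $n$ be the order of $\sigma$ on $R_L$. Map $\Omega_0=\Z[\sigma]/(\sigma^n-1)$ equivariantly to $\Omega_L^\ad$ by $1\mapsto\tau_0$. Let $G_0$ be the unramified $p$-adic group with root system $R_L$ and lattice $X=P_L\times_{\Omega_L^\ad}\Omega_0$. The group $\Omega_0^\sigma$ maps to the subgroup generated by $(\tau_0\sigma)^n$, which lies in $\Omega_*$.

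For $G_0$, the coweight $(\mu_0,1)$ and the basic element $1\in\Omega_0$, there is exactly one orbit of components. Its stabilizer has a well-defined type $K_0$. We put $p_0=(\tau_0,K_0)\in\mathcal P$. If $\mu_0=0$, then $p_0=(1,L)$. In general $K_0$ is found by one Deligne--Lusztig reduction, which does not involve $\mu$.

Now let $\ep$ be a character of $\cA_b$. Choose $\zeta$ and a $\zeta$-triple as in Proposition \ref{key}, and choose $g$ as in Lemma \ref{triple}. Since $\zeta$ is trivial on the image of $\Omega_L^\sigma$, there is a character $z$ of $\Omega_L$ with
\begin{equation}\label{zdef}
z(\omega)\,z(\sigma\omega)^{-1}=\zeta(\sigma\bar\omega),\qquad\omega\in\Omega_L.
\end{equation}
Define $\psi:\mathcal P\to\C^\times$ by
\begin{equation}\label{psidef}
\psi(p_0)=\tr\bigl(g\mid V_{\mu_0}(\lambda_b-\nu)\bigr),\qquad\psi(\omega\cdot p)=\zeta(\sigma\omega)^{-1}\psi(p).
\end{equation}
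The first value is non-zero, since it is the eigenvalue of $g$ on a line. Finally set
\[
g_\ep=zg,\qquad\varphi_\ep(\tau',K)=z(\tau')\,\psi(\bar\tau',K).
\]
By \eqref{zdef}, $\varphi_\ep$ is a function on $\cT_b$. It satisfies $\varphi_\ep(a\cdot\mathbf t)=\ep(a)^{-1}\varphi_\ep(\mathbf t)$ for $a\in\cA_b$.

\subsection{}\label{mainsec}
We can now state the main result.

\begin{thm}\label{main}
Assume that $X_\mu(b)\ne\emptyset$. For $\mathbf t\in\cT_b$, let $n_{\mathbf t}$ be the number of $J_b(F)$-orbits on $\Sigma(\mu,b)$ whose stabilizers belong to $\mathbf t$. For every character $\ep$ of $\cA_b$,
\[
\sum_{\mathbf t\in\cT_b}n_{\mathbf t}\,\varphi_\ep(\mathbf t)=\tr\bigl(g_\ep\mid V_\mu(\lambda_b)\bigr).
\]
Consequently, if $P_{\mathbf t}$ is a subgroup in the class $\mathbf t$, then
\[
\Sigma(\mu,b)\cong\coprod_{\mathbf t\in\cT_b}\bigl(J_b(F)/P_{\mathbf t}\bigr)^{\sqcup\,n_{\mathbf t}},\qquad
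n_{\mathbf t}=\frac1{|\cA_b|}\sum_\ep\frac{\tr(g_\ep\mid V_\mu(\lambda_b))}{\varphi_\ep(\mathbf t)}.
\]
\end{thm}

\subsection{}\label{splitcor}
Suppose that $\sigma$ acts trivially on $\tW$, as it does for split groups. Each character $\ep$ of $\cA_b$ is then a central element of $\cG_L$. It acts on the affine Dynkin diagram of $R_L$, and we let $\gamma_\ep\in W_L$ be the linear part of this action. We shall see in Section \ref{splitcase} that $\gamma_\ep$ fixes $\lambda_b$, and that we may take $\gamma=\gamma_\ep$ and $\tau_0=\bar\tau$.

Let $U_\ep$ be the operator on $V_\mu(\lambda_b)$ given by a lift of $\gamma_\ep$ to $\cG_L$, divided by the eigenvalue of that lift on $V_{\mu_0}(\lambda_b-\nu)$. It does not depend on the lift. Hence $\ep\mapsto U_\ep$ is a representation of the character group of $\cA_b$. Taking $z=1$ in Theorem \ref{main} gives the following.

\begin{cor}
Let $\mathbf t_0$ be the class of $(\tau,K_0)$. For $a\in\cA_b$, the number $n_{a\cdot\mathbf t_0}$ is the dimension of the subspace of $V_\mu(\lambda_b)$ on which each $U_\ep$ acts by $\ep(a)^{-1}$. If $b=1$, then $\mathbf t_0$ is the class of $\breve K\cap G(F)$, and $U_\ep$ is the usual action of $\gamma_\ep\in W$ on the zero weight space.
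\end{cor}

\subsection{}
We give three examples, all with $b=1$.

For $G=SL_n$ the classes are indexed by $j\in\Z/n$, and the group of the $\gamma_\ep$ is generated by an $n$-cycle. Suppose that $\mu$ is given by a partition of $n$. The zero weight space is then the Specht module of the conjugate partition. By \cite{KW}, $n_j$ is the number of standard tableaux of the conjugate shape with major index congruent to $j$ modulo $n$.

For the ramified group $SU_{2n+1}$, the module $V_\mu$ is a representation of $SO_{2n+1}(\C)$, and there are two classes. The number of orbits with stabilizer conjugate to $\breve K\cap G(F)$ is the dimension of the $(+1)$-eigenspace of a short root reflection on $V_\mu(0)$. The $(-1)$-eigenspace counts the orbits in the other class.

For the unramified quasi-split group $U_4$ and $\mu=(1,1,0,0)$, the space $V_\mu(\lambda_b)$ is spanned by $e_1\wedge e_4$ and $e_2\wedge e_3$ in $\Lambda^2\C^4$. For $\ep\ne1$, the element $g_\ep$ obtained from Section \ref{typeA} has opposite eigenvalues on these two vectors. So each of the two classes of hyperspecial subgroups occurs once.

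\section{Proof of Theorem \ref{main}}

In this section we assume Proposition \ref{key} and also Proposition \ref{trunc} below, which is proved in Section \ref{truncproof}.

\subsection{}\label{trunc}
Let $\pi$ be a finite-dimensional $\cH_L$-module, with an operator $A$ of finite order such that $A\pi(h)=\pi(\sigma h)A$. For a $\sigma$-stable subset $M\subset L$ put $\Lambda_M=(\Omega_M)_\sigma$. Let a homogeneous $h\in\cH_M$ act on $\pi\otimes\kk[\Lambda_M]$ by $\pi(h)\otimes[\deg h]$. The module
\[
I_M=\cH\otimes_{\cH_M}(\pi\otimes\kk[\Lambda_M])
\]
is free of finite rank over $\kk[\Lambda_M]$, and it carries the operator $A_M=\sigma\otimes A\otimes1$. Write
\[
\tr(hA_M\mid I_M)=\sum_{\kappa\in\Lambda_M}\Theta_M(h;\kappa)\,[\kappa],\qquad h\in\cH.
\]

Let $\varpi_\alpha\in\R L$, for $\alpha\in L$, be the basis dual to $L$. Call $\lambda\in X_\R$ \emph{$M$-positive} if
\[
\lambda^\dm-\nu\in\R L\qquad\text{and}\qquad\langle\lambda^\dm,\varpi_\alpha\rangle>0\ \text{ for all }\alpha\in L\setminus M.
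\]
For $\lambda\in X$ this depends only on the image in $\Lambda_M$. Define a $\sigma$-trace by
\[
\Phi(h)=\sum_{M}(-1)^{|(L\setminus M)/\sigma|}\sum_{\kappa\ M\text{-positive}}\Theta_M(h;\kappa),
\]
where $M$ runs over the $\sigma$-stable subsets of $L$.

\begin{prop}
Let $(u,x,K)$ be standard, and keep the notation of Section \ref{levi}. If $\nu'\ne\nu$, then $\Phi(T_{ux})=0$. If $\nu'=\nu$, then
\[
\Phi(T_{ux})=v^{\langle\nu,2\rho\rangle}\tr\bigl(T^L_{u'}H^L_{x'}A\mid\pi\bigr).
\]
\end{prop}

\subsection{}\label{module}
We now choose $\pi$. Fix $\ep$ and the data of Section \ref{base}. Let $\cH_L^\ad$ be the Hecke algebra of $P_L\rtimes W_L$. Let $\pi^\ad$ be the $\cH_L^\ad$-module induced from the character of the subalgebra of type $\Pi$ given by
\[
\theta_\lambda\mapsto\tilde s(\lambda),\qquad T_\bs\mapsto q\quad(\bs\in\Pi).
\]
Its weights are the distinct characters $w\tilde s$, for $w\in W_L\cap W^\Pi$. By condition (b), the standard intertwining elements give isomorphisms between the weight spaces of $w\tilde s$ and $\bs w\tilde s$ whenever both occur. So $\pi^\ad$ is irreducible.

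Twisting $\pi^\ad$ by $\sigma$ and $\zeta$ gives the irreducible module induced in the same way from $\sigma(\Pi)$ and $\zeta\sigma(\tilde s)$. By (a), this module has a vector of weight $\tilde s=\gamma(\zeta\sigma(\tilde s))$, and no vector of weight $\bs\tilde s$ for $\bs\in\Pi$. The intertwining elements for $\bs\in\Pi$ therefore kill this vector, which means that $T_\bs$ acts on it by $q$. Hence the twisted module is isomorphic to $\pi^\ad$. We obtain an invertible operator $A$ with
\begin{equation}\label{Atwist}
A\,\pi^\ad(h)=\zeta(\sigma\deg h)^{-1}\,\pi^\ad(\sigma h)\,A .
\end{equation}
It takes the weight space of $t$ to that of $\zeta\sigma(t)$, and it preserves the line $e_L\pi^\ad$. We normalize $A$ to be the identity on this line. By Schur's lemma $A$ then has finite order.

Let $\pi$ be the pull-back of $\pi^\ad$ to $\cH_L$, twisted by $z$. By \eqref{zdef} and \eqref{Atwist} we have $A\pi(h)=\pi(\sigma h)A$. \emph{From now on $\Phi$ is attached to this pair $(\pi,A)$.}

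For $(\tau',K)\in\mathcal P$ put
\[
\psi'(\tau',K)=\tr(e_KH^L_{\tau'}A\mid\pi^\ad).
\]
Conjugating by $H^L_\omega$ and using \eqref{Atwist} gives
\begin{equation}\label{psiprime}
\psi'(\omega\cdot p)=\zeta(\sigma\omega)^{-1}\psi'(p),\qquad\omega\in\Omega_L^\ad.
\end{equation}

\subsection{}\label{leading}
\begin{lem}
Let $(u,x,K)$ be standard with $\nu'=\nu$. Then $c(x',K')=\tr(e_{K'}H^L_{x'}A\mid\pi)$ is a complex number, and
\[
\Phi(T_{ux})=v^{\langle\nu,2\rho\rangle}q^{\ell(u)}\bigl(c(x',K')+O(v^{-1})\bigr).
\]
\end{lem}

\begin{proof}
The operator $B=\pi(H^L_{x'})A$ permutes the $T^L_\bs$, $\bs\in K'$, under conjugation. Some power of $B$ is a scalar in $\C^\times$. This proves the first assertion.

Put $t_w=q^{-\ell(w)}T^L_w$ for $w\in W_{K'}$. Over the local ring at $v=\infty$, the $t_w$ and $B$ generate a finite algebra, so they preserve a lattice in $\pi$. Modulo $v^{-1}$ the $t_w$ multiply by the Demazure product, and $e_{K'}\equiv t_{w_{K'}}$.

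The support of $u'$ and its translates under $\mathrm{Ad}(x')\sigma$ cover $K'$. Hence $(t_{u'}B)^k\equiv e_{K'}B^k$ for large $k$. Modulo $v^{-1}$, the operator $t_{u'}B$ is therefore nilpotent on the kernel of $e_{K'}$, and it equals $B$ on the image. So $\tr(t_{u'}B)\equiv\tr(e_{K'}B)$. Now apply Proposition \ref{trunc}.
\end{proof}

\subsection{}\label{spherical}
We next evaluate $\Phi$ on spherical elements. Let $\ff^+$ be the cone of $\Pi$-dominant vectors in $\ff$.

\begin{lem}
We have
\[
\Phi(\chi_\mu e)=\sum_\lambda m_\mu(\lambda)\,z(\lambda)\,s(\bar\lambda)\,v^{\langle\lambda,2\rho_\Pi\rangle},
\]
where $\lambda$ runs over the weights with $\lambda^\dm-\nu\in\R L$ and $\langle\lambda,\ff^+\rangle\le0$.
\end{lem}

\begin{proof}
We have $eI_M\cong e_M\pi\otimes\kk[\Lambda_M]$, compatibly with $A$ and the central element $\chi_\mu$. Decompose $\pi$ into blocks according to the central characters of $\cH_M$. Since $\tilde s$ is regular, the blocks correspond to the cosets $W_Mw$ which meet $W_L\cap W^\Pi$. Equivalently, they correspond to the double cosets $W_M\backslash W_L/W_\Pi$. The number of these is $\dim e_M\pi$.

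A vector $x_0$ spanning $e_L\pi$ generates $\pi$ under the $\theta_\lambda$, because $\pi$ is irreducible. So its component in each block is non-zero. These components therefore form a basis of $e_M\pi$. Since $Ax_0=x_0$, the operator $A$ permutes this basis.

The basis vector of $W_Mw$ is fixed exactly when $\zeta\sigma(w\tilde s)\in W_Mw\tilde s$. By (a) and regularity, this means $\sigma(w)\gamma^{-1}\in W_Mw$. Hence
\begin{equation}\label{sumM}
\Phi(\chi_\mu e)=\sum_\lambda m_\mu(\lambda)z(\lambda)\tilde s(\bar\lambda)
\sum_{(M,\,W_Mw)}(-1)^{|(L\setminus M)/\sigma|},
\end{equation}
where the inner sum is over the fixed cosets for which $w\lambda$ is $M$-positive.

Attach to $(M,W_Mw)$ the facet of the Coxeter arrangement in $\R L$ spanned by the $w^{-1}\varpi_\alpha$, $\alpha\in L\setminus M$. The fixed cosets correspond bijectively to the $\Pi$-dominant facets which are stable under $\gamma\sigma$. Such a facet meets $\ff$ in a simplicial cone. Its generators are the vectors $w^{-1}\sum_{\alpha\in O}\varpi_\alpha$, one for each $\sigma$-orbit $O$ in $L\setminus M$. These cones form a simplicial fan with support $\ff^+$.

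Thus the inner sum in \eqref{sumM} is empty unless $\lambda^\dm-\nu\in\R L$. In that case it is $\sum(-1)^{\dim C}$, taken over the cones $C$ on all of whose generators $\lambda$ is positive. This equals one minus the Euler characteristic of the full subcomplex on the rays where $\lambda$ is positive. That subcomplex is homotopy equivalent to the convex set $\{y\in\ff^+:\langle\lambda,y\rangle=1\}$. So the sum is $1$ if this set is empty, and $0$ otherwise.
\end{proof}

\subsection{}\label{top}
\begin{prop}
We have
\[
\Phi(\chi_\mu e)=v^{\langle\lambda_b-\nu,2\rho\rangle}\Bigl(\tr\bigl(g_\ep\mid V_\mu(\lambda_b)\bigr)+O(v^{-1})\Bigr).
\]
\end{prop}

\begin{proof}
Group the weights in Lemma \ref{spherical} by their restriction to $\ff$. The power of $v$ is constant on each group, because $\rho_\Pi\in\ff$. The weight spaces in a group span a $\cG'$-module, and the remaining sum is the trace of $zs$ on this module. By Lemma \ref{triple} it equals the trace of $g_\ep=zg$.

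The operator $g_\ep$ permutes the weight spaces through $c$, so only weights $\lambda$ orthogonal to $R'$ contribute. For these, $\eta=\lambda^\dm-\nu$ lies in $\ff$, again by Lemma \ref{triple}. The $\gamma\sigma$-average of a $\Pi$-dominant vector of $\R L$ lies in $\ff^+$. Hence $\langle\lambda,\ff^+\rangle\le0$ if and only if $\eta$ is non-positive on all $\Pi$-dominant vectors, that is, $\eta\in-\R_{\ge0}\Pi$.

In that case $\langle\lambda,2\rho_\Pi\rangle=\langle\eta,2\rho\rangle$. Moreover $\lambda^\dm\le\nu$, and so $\lambda^\dm\le\lambda_b$. By (c), the weights with $\lambda^\dm=\lambda_b$ do satisfy $\eta\in-\R_{\ge0}\Pi$. They give the stated term, and all other weights give smaller powers of $v$.
\end{proof}

\subsection{}
We complete the proof. Put $d=\langle\mu+\lambda_b-2\nu,\rho\rangle$. Equation \eqref{mac} and Proposition \ref{top} give
\begin{equation}\label{side1}
\Phi(h_\mu)=v^{\langle\nu,2\rho\rangle}q^d\Bigl(\tr\bigl(g_\ep\mid V_\mu(\lambda_b)\bigr)+O(v^{-1})\Bigr).
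\end{equation}

The inverse image of $X_\mu(b)$ in $G(\breve F)/\breve I$ is the union of the $X_w(b)$ for $w\in Wt^\mu W$. It is a fibration over $X_\mu(b)$, with irreducible fibers of dimension $\ell(w_\Delta)$. Consider the reduction paths of all these $w$. Each has the same Kottwitz invariant as $b$, so $X_\pp\ne\emptyset$ exactly when $\nu'=\nu$. Proposition \ref{DL}, Proposition \ref{trunc} and Lemma \ref{leading} give
\begin{equation}\label{side2}
\Phi(h_\mu)=v^{\langle\nu,2\rho\rangle}\sum_{X_\pp\ne\emptyset}q^{\dim X_\pp-\ell(w_\Delta)}\bigl(c(x',K')+O(v^{-1})\bigr).
\end{equation}

First take $\zeta=1$, $z=1$ and the triple $(L,1,1)$. Then $\pi$ is one-dimensional and every $c(x',K')$ equals $1$. Since $V_\mu(\lambda_b)\ne0$, comparing \eqref{side1} and \eqref{side2} shows that the maximum of $\dim X_\pp-\ell(w_\Delta)$ is $d$.

The paths attaining this maximum correspond bijectively to the $J_b(F)$-orbits on $\Sigma(\mu,b)$. By Lemma \ref{levi}, the stabilizer of the orbit belonging to $\pp$ has type $(x',K')$. This pair is very special by the theorem in Section \ref{known}. So $c(x',K')=z(x')\psi'(\bar x',K')$, and for general $\ep$ the leading terms give
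\begin{equation}\label{almost}
\sum_{\mathbf t=[\tau',K]\in\cT_b}n_{\mathbf t}\;z(\tau')\,\psi'(\bar\tau',K)=\tr\bigl(g_\ep\mid V_\mu(\lambda_b)\bigr).
\end{equation}

It remains to prove that $\psi'=\psi$. Apply \eqref{almost} to the group $G_0$ of Section \ref{base}, with the same $\zeta$-triple. This is allowed because $\zeta$ is trivial on $\Omega_*$, and hence on the image of $\Omega_0^\sigma$. There is one orbit, and the value of $z$ cancels from the two sides. We get $\psi'(p_0)=\psi(p_0)$. By \eqref{psidef}, \eqref{psiprime} and the transitivity on $\mathcal P$, we conclude that $\psi'=\psi$.

This proves the first formula of Theorem \ref{main}. The second follows by Fourier inversion on $\cA_b$.\qed

\section{Proof of Proposition \ref{trunc}}\label{truncproof}

\subsection{}
Put $y=H^{L'}_{u'}H^{L'}_{x'}$. By Lemma \ref{levi} we have $\Phi(H_{ux})=\Phi(y)$. Since $\ell(x)=\langle\nu',2\rho\rangle$, it suffices to show that $\Phi(y)=\tr(yA\mid\pi)$ if $\nu'=\nu$, and that $\Phi(y)=0$ otherwise.

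Choose $N\ge1$ with $\sigma^N=1$, $A^N=1$ and $(x'\sigma)^N=t^\lambda$. Then $\lambda$ maps to $N\nu'$ in $X_\R$, the element $\theta_\lambda$ is central in $\cH_{L'}$, and
\begin{equation}\label{power}
y\,\sigma(y)\cdots\sigma^{N-1}(y)=a\,\theta_\lambda,
\end{equation}
where $a$ lies in the finite-dimensional Hecke algebra of $W_{K'}$.

\subsection{}
Fix $M$. By the Bernstein relations, $I_M$ has the usual Mackey filtration by $\cH_{L'}$-submodules. Its pieces are
\[
I_{M,w}=\cH_{L'}\otimes_{\cH_{L'\cap wM}}{}^w(\pi\otimes\kk[\Lambda_M]),\qquad w\in{}^{L'}W\cap W^M .
\]
We order them by the length of $w$, so that $A_M$ preserves the filtration. It takes $I_{M,w}$ to $I_{M,\sigma(w)}$. Thus only $\sigma$-fixed $w$ contribute to the trace. For these, $A_M$ acts on $I_{M,w}$ by $\sigma\otimes A\otimes1$.

\begin{lem}
Let $\sigma(w)=w$ and $\xi=w^{-1}\nu'$. The sum of the $M$-positive coefficients of $\tr(yA_M\mid I_{M,w})$ is zero unless $\xi$ is $M$-positive. If $\xi$ is $M$-positive, the sum equals
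\[
f(w,L'\cap wM):=\tr\bigl(y(\sigma\otimes A)\mid\cH_{L'}\otimes_{\cH_{L'\cap wM}}{}^w\pi\bigr).
\]
\end{lem}

\begin{proof}
Let $\mathcal F=\tr(yA_M\mid I_{M,w})\in\kk[\Lambda_M]$, and specialize at a character $\chi:\Lambda_M\to\bar\kk^\times$. The element $\theta_\lambda$ acts by $\chi(w^{-1}\lambda)\,\pi(\theta_{w^{-1}\lambda})$, and it commutes with $a$. By \eqref{power}, the eigenvalues of $(yA_M)^N$ lie in $\chi(w^{-1}\lambda)\mathcal E$, for a finite set $\mathcal E$ independent of $\chi$.

Hence $\mathcal F(\chi)^N/\chi(w^{-1}\lambda)$ takes finitely many values. It is therefore constant on each connected component of $\Hom(\Lambda_M,\bar\kk^\times)$. So $\mathcal F$ is a monomial on each component, and it is supported on those $\kappa$ for which $N\kappa-w^{-1}\lambda$ is torsion.

Such a $\kappa$ is $M$-positive if and only if $\xi$ is. The sum of all coefficients of $\mathcal F$ is $\mathcal F(1)=f(w,L'\cap wM)$.
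\end{proof}

\subsection{}
Now fix a $\sigma$-invariant $w\in{}^{L'}W$ with $\xi-\nu\in\R L$, where $\xi=w^{-1}\nu'$, and sum over $M$. Write $L=L_+\sqcup L_0\sqcup L_-$ according to the sign of $\langle\xi,\alpha\rangle$. The root $w\alpha$ is positive for $\alpha\in L_+$, negative for $\alpha\in L_-$, and belongs to $L'$ for $\alpha\in L_0$.

So $w\in W^M$ if and only if $M=M_0\sqcup M_+$ with $M_0\subset L_0$ and $M_+\subset L_+$. In that case $L'\cap wM=wM_0$. Also $\xi$ is $M$-positive if and only if $M$ contains
\[
Y=\{\alpha\in L:\langle\xi,\varpi_\alpha\rangle\le0\}.
\]
The contribution of $w$ to $\Phi(y)$ is thus
\[
\sum_{M_0}f(w,wM_0)\sum_{M_+:\ M_0\sqcup M_+\supset Y}(-1)^{|(L\setminus(M_0\sqcup M_+))/\sigma|},
\]
where both sums are over $\sigma$-stable subsets.

The inner sum vanishes unless $L_+\subset Y$ and $L_-\cap Y=\emptyset$. If both conditions hold, then, since $\nu$ is orthogonal to $L$,
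\[
\langle\xi-\nu,\xi-\nu\rangle=\sum_{\alpha\in L}\langle\xi,\varpi_\alpha\rangle\langle\xi,\alpha\rangle\le0 .
\]
This is the argument of Langlands' combinatorial lemma, and it gives $\xi=\nu$. Both $\nu$ and $\nu'$ are dominant, so $\nu'=\nu$, $L'=L$ and $w=1$. Then $Y=L$, and the only term left is $f(1,L)=\tr(yA\mid\pi)$.\qed

\section{Proof of Proposition \ref{key}}\label{keyproof}

Write $\lambda_*=\lambda_b-\nu$. For $y\in\R L$, let $\exp(y)\in\mathsf T$ be the character $\lambda\mapsto e^{2\pi i\langle\lambda,y\rangle}$.

\subsection{}
Both assertions are compatible with products. We may therefore assume that $\sigma$ permutes the irreducible components $R_1,\dots,R_k$ of $R_L$ cyclically, with $R_j=\sigma^{j-1}R_1$.

Projection to the first factor identifies $(\Omega_L^\ad)^\sigma$ and $\Omega_*$ with the corresponding groups for $(R_1,\sigma^k)$. Here we use the class $\sum_j\sigma^{1-j}\bar\tau_j$, where the $\bar\tau_j$ are the components of $\bar\tau$. If $\lambda_{*,1}$ is attached to this class, then
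\[
\lambda_*=\tfrac1k(\lambda_{*,1},\sigma\lambda_{*,1},\dots,\sigma^{k-1}\lambda_{*,1}).
\]
Given solutions $\zeta_1$, $(\Pi_1,\gamma_1,s_1)$ and $\mu_{0,1}$ for $(R_1,\sigma^k)$, take
\begin{gather*}
\zeta=(\zeta_1,1,\dots,1),\qquad\gamma=(\gamma_1,1,\dots,1),\qquad\mu_0=(\mu_{0,1},0,\dots,0),\\
\Pi=\bigcup_{j=0}^{k-1}\sigma^j\Pi_1,\qquad s=(s_1,\sigma s_1,\dots,\sigma^{k-1}s_1).
\end{gather*}
The space $\ff$ is then the diagonal copy of $\ff_1$, and all the conditions are immediate. So we may assume that $R_L$ is irreducible.

For the trivial character we take $\zeta=1$ and the triple $(L,1,1)$. If $\bar\tau$ is $\sigma$-conjugate to $1$, then $\lambda_*=0$ and we take $\mu_0=0$. These two remarks settle every case in which $(\Omega_L^\ad)^\sigma$ is trivial. It remains to treat $\sigma=1$, and the types $A_{2m-1}$ and $D_n$ with $\sigma$ of order two.

\subsection{The case $\sigma=1$}\label{splitcase}
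Here $\lambda_*$ is the unique element of the coset $\bar\tau$ whose coefficients in the basis $L$ all lie in $(-1,0]$. For (ii), take $\mu_0$ to be the dominant conjugate of $\lambda_*$.

For (i), let $\zeta\ne1$. We have $\zeta(\bar\tau)=1$, because $\bar\tau\in\Omega_*$. Write $\zeta=\exp(\varpi)$ with $\varpi$ a minuscule coweight. There is a unique $\gamma\in W_L$ such that $y\mapsto\varpi+\gamma y$ preserves the fundamental alcove of $\cG_L$. Let $O$ be the orbit of the affine node under this symmetry, and $y_0$ the barycenter of the corresponding vertices. Put
\[
\Pi=L\setminus O,\qquad s=\exp(y_0).
\]
Then $\gamma\Pi=\Pi$ and $\zeta\gamma(s)=s$. The walls of the alcove which contain $y_0$ are those of the roots in $\Pi$. So $s(\alpha)=1$ if and only if $\alpha\in R_\Pi$. This proves (a) and (b).

If $\alpha\in O\cap L$, then $\exp(\varpi_\alpha)$ is a power of $\zeta$. The coefficient $\langle\lambda_*,\varpi_\alpha\rangle$ is therefore an integer, and hence zero. Thus $\lambda_*\in\R\Pi$. Since $\gamma$ permutes $\Pi$, the coefficients of $\gamma\lambda_*$ also lie in $(-1,0]$. By uniqueness $\gamma\lambda_*=\lambda_*$, which proves (c).

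\subsection{Type ${}^2A_{2m-1}$}\label{typeA}
Here $\cG_L=SL_{2m}$ with $m\ge2$, and $\sigma(\epsilon_j)=-\epsilon_{2m+1-j}$. The group $(\Omega_L^\ad)^\sigma$ has order two and is generated by the class of the $m$-th fundamental weight. If $\bar\tau$ is even, then $\lambda_*=0$. If $\bar\tau$ is odd, then $\lambda_*=\frac12(\epsilon_{m+1}-\epsilon_m)$, and $\mu_0=\epsilon_1$ satisfies (ii).

Put $x=e^{\pi i/2m}$. The scalar matrix $\zeta=x^2$ is non-trivial on $(\Omega_L^\ad)^\sigma$. Take
\[
\Pi=\{\epsilon_j-\epsilon_{j+1}:2\le j\le2m-2\},\qquad s=\mathrm{diag}(x,\dots,x,-x),
\]
and let $\gamma$ be the transposition of $1$ and $2m$. Then $\gamma\sigma(s)=s^{-1}=\zeta^{-1}s$, which gives (a).

For $1<j<2m$, the value of $\tilde s$ on $\epsilon_1-\epsilon_j$ and on $\epsilon_j-\epsilon_{2m}$ is an odd power of $v$, up to sign. Its value on $\epsilon_1-\epsilon_{2m}$ is $-1$. This gives (b). Finally, $\ff$ consists of the vectors $y$ with $y_1=y_{2m}=0$ and $y_j=-y_{2m+1-j}$, and (c) follows.

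\subsection{Type ${}^2D_n$}
Here $\sigma$ changes the sign of $\epsilon_n$, and $(\Omega_L^\ad)^\sigma$ is generated by the class of $\epsilon_1$. If $\bar\tau$ is not a spinor class, then $\lambda_*=0$. If it is a spinor class, then
\[
\lambda_*=(-\tfrac12,\tfrac12,-\tfrac12,\dots,\pm\tfrac12,0),
\]
and the highest weight of a half-spin representation satisfies (ii). For (i) we take $\zeta=\exp(\frac12,\dots,\frac12)$, so that $\zeta(\epsilon_1)=-1$. Put $k=n-1$ if $n$ is odd, and $k=n-2$ if $n$ is even. In both cases let
\[
\Pi=\{\epsilon_j-\epsilon_{j+1}:1\le j<k\},\qquad\gamma\sigma(\epsilon_j)=-\epsilon_{k+1-j}\quad(1\le j\le k).
\]

If $n$ is odd, complete the definitions by
\[
\gamma\sigma(\epsilon_n)=-\epsilon_n,\qquad s=\exp(\tfrac14,\dots,\tfrac14).
\]

If $n$ is even and $\bar\tau$ is a spinor class, then $(\bar\tau\sigma)^2$ is the class of $\epsilon_1$. It lies in $\Omega_*$, so only the trivial character occurs. For $n$ even we may thus assume that $\lambda_*=0$. We complete the definitions by
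\[
\gamma\sigma(\epsilon_{n-1})=\epsilon_n,\qquad\gamma\sigma(\epsilon_n)=-\epsilon_{n-1},\qquad s=\exp(\tfrac14,\dots,\tfrac14,0,\tfrac12).
\]

In both cases $\gamma\sigma$ involves an odd number of sign changes, so $\gamma\in W_L$. Condition (a) holds by direct substitution.

For $j,j'\le k$ distinct, $\tilde s(\epsilon_j+\epsilon_{j'})$ is the negative of a power of $q$. For $j\le k<j'$, the value $\tilde s(\epsilon_j\pm\epsilon_{j'})$ is a constant times an odd power of $v$. For $n$ even, $\tilde s(\epsilon_{n-1}\pm\epsilon_n)=-1$. This gives (b).

The space $\ff$ consists of the vectors $y$ with $y_j=-y_{k+1-j}$ for $j\le k$ and $y_j=0$ for $j>k$. It is fixed pointwise by $\sigma$, lies in $\R\Pi$, and contains $\lambda_*$. This gives (c) and completes the proof.\qed

\end{document}
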